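# Flip Distance Between Triangulations of Convex Polygons is NP-Complete for Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Culik and Wood asked in 1982 how hard it is to compute the flip distance between two triangulations of a convex polygon. Dorfer [FOCS 2026] proved that the problem is NP-complete. His reduction determines the distance only up to a quadratic error, which it outweighs by attaching fans of polynomial size to single vertices.

We show that the problem remains NP-complete when the maximum degree of both triangulations is bounded by an absolute constant. The reduction is exact and of linear size. A minor $G$ of the $N\times N$ grid is turned into two triangulations on $O(N^2)$ vertices whose flip distance is a known number minus the independence number of $G$.

Whether the problem is APX-hard remains open. We prove that Dorfer's conflict graphs are unlikely to show this, because their largest acyclic subsets can be approximated arbitrarily well in quasi-polynomial time.

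## 1 Introduction

Triangulations of convex polygons and binary trees are two forms of one Catalan structure, and flips in the former correspond to rotations in the latter [STT88]. The complexity of the resulting distance problem was raised by Culik and Wood [CW82] and settled in 2026 by Dorfer [Dor26].

**Flips in triangulations of convex polygons.** A *flip* exchanges the two diagonals of a quadrilateral formed by two adjacent triangles. The *flip distance* $\operatorname{dist}(T,T')$ is the least number of flips that transform $T$ into $T'$. For an $n$-gon with $n>12$ it is at most $2n-10$ [STT88], and this bound is attained [Pou14].

Dorfer starts from two triangulations of an $n$-gon and replaces triangles by fans of $\beta$ edges. He shows that the distance of the resulting pair is
$$\beta\,(2|V(H)|-ac(H))\pm O(n^2),$$
where $ac(H)$ is the size of a largest acyclic subset of a *conflict graph* $H$. He then proves that $ac(H)$ is hard to compute. Reading off $ac(H)$ requires $\beta=\Omega(n^2)$, so vertices of very large degree are essential to the argument. We remove them.

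**Theorem 1.** *There is a constant $\Delta$ such that the following problem is NP-complete. Given two triangulations of the same convex polygon, both of maximum degree at most $\Delta$, and an integer $k$, decide whether their flip distance is at most $k$.*

With fans of constant size no error term can be tolerated, so we account for every flip. Write $\alpha(G)$ for the independence number of $G$.

**Theorem 2.** *Given a graph $G$ with a minor model in the $N\times N$ grid, one can compute in polynomial time an integer $C$ and two triangulations of a convex polygon with $O(N^2)$ vertices, both of maximum degree at most $\Delta$, whose flip distance is exactly $C-\alpha(G)$.*

**Rotations in binary trees.** The edges at one polygon vertex correspond to a path of left children and a path of right children in the dual tree. By Theorem 1, rotation distance is therefore NP-complete even if neither tree has a path of more than $\Delta$ consecutive left children or consecutive right children.

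**What we do not prove.** The strengthening one would most like to have is APX-hardness. We neither prove nor refute it, and we do not optimize $\Delta$. We do show that the route through conflict graphs cannot give APX-hardness unless NP has quasi-polynomial algorithms.

**Theorem 3.** *Let $H$ be the conflict graph of two triangulations of a convex $n$-gon, and let $0<\varepsilon<1$. An acyclic subset of size at least $ac(H)-\varepsilon|V(H)|$ can be found in time $n^{(\log n/\varepsilon)^{O(1)}}$.*

## 2 Further Related Work and Implications

**Hardness and algorithms.** Flip distance was known earlier to be NP-hard for point sets [LP15, Pil14] and for simple polygons [AMP15], and APX-hard for point sets [Pil14]. Conflict graphs and blow-ups were introduced for non-crossing spanning trees [BKUV25], where they also led to a hardness proof [BDKUV26].

For convex polygons there are a 2-approximation [CS10] and an $O(3.82^k)$ algorithm [LX25]. For bounded degree, Li and Zhang [LZ98] obtained an approximation ratio below 2. To our knowledge, no hardness result was known for that case.

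**Consequences of an exact reduction.** The following lemma is standard.

**Lemma 4.** *From a graph $G$ with $s$ vertices and edges in total, one can compute in polynomial time a minor $G'$ of an $O(s)\times O(s)$ grid, its model, and the number $\alpha(G')-\alpha(G)$.*

*Proof.* Draw each vertex as a segment on the bottom line of a grid, with one grid point for each incident edge. Route each edge up, along its own horizontal line, and down. Garey, Johnson and Stockmeyer [GJS76] give a fixed plane gadget that replaces a crossing of two edges and changes the independence number by a fixed constant. After refining the grid by a constant factor, there is room for a model of this gadget at every crossing. ∎

**Corollary 5.** *The following hold already for maximum degree $\Delta$.*

1. *An algorithm for the flip distance with non-decreasing running time $t(n)$ computes $\alpha(G)$ in time $t(O(s^2))+s^{O(1)}$, for every graph $G$ with $s$ vertices and edges in total.*
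2. *Deciding whether the flip distance equals $k$ is DP-complete.*
3. *For every $\varepsilon>0$, approximating the flip distance within an additive error of $n^{1-\varepsilon}$ is NP-hard.*

*Proof.* Part 1 combines Lemma 4 and Theorem 2. Part 2 follows in the same way, since deciding $\alpha(G)=k$ is DP-complete [PY84]. For part 3, place $m=N^{\lceil 3/\varepsilon\rceil}$ disjoint copies of a minor of the $N\times N$ grid in a grid of side $\lceil\sqrt m\rceil N$. Then $n=O(mN^2)$, so $n^{1-\varepsilon}<m/2$ for large $N$. An error of this size still determines the independence number. ∎

For comparison, the reduction in [Dor26] turns a planar formula with $\Theta(s)$ variables and $\Theta(s)$ clauses into a polygon with $\Theta(s^6)$ vertices. After quadratic planarization, this gives the exponent 12 where part 1 has 2.

Part 1 would traditionally be phrased as a lower bound under the Exponential Time Hypothesis. That hypothesis has recently been reported to be false [ETH26] (see also [B+26]), so we state only the reduction. None of our theorems assumes it.

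## 3 Preliminaries: Contractions, Direct Edges, and Blow-ups

**Contractions.** An *arc* is a set of consecutive vertices of the polygon. *Contracting* it identifies these vertices. The *vertices of a flip* are the four corners of its quadrilateral. We use the following result of Pournin [Pou14, Proposition 2 and Theorem 3], who attributes it to Rambau. It is stated there for one boundary edge and extends to arcs by repetition.

**Lemma 6.** *Contracting an arc, so that at least three vertices remain, maps every flip sequence to a flip sequence. The flips with at least two vertices in the arc disappear, and all other flips survive.*

**Direct edges.** The *apex* of a boundary edge is the third vertex of its triangle. Contracting a boundary edge deletes exactly the flips that change its apex.

A boundary edge is *direct* in a flip sequence from $T$ to $T'$ if its apex changes exactly once. We say that it is *flipped* at that moment. A direct edge lies in its $T$-triangle or its $T'$-triangle at all times. It therefore stays direct under any contraction that collapses neither triangle and keeps the two apexes distinct.

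A *skeleton* is a pair $T,T'$ with a set $L$ of *marked* boundary edges, subject to two conditions:

- Each marked edge has different apexes in $T$ and $T'$.
- The quadrilateral spanned by a marked edge and its two apexes has no other marked side.

For boundary edges $e\ne f$, write $e\to f$ if a side of the $T$-triangle of $e$ crosses a side of the $T'$-triangle of $f$. These are the arcs of Dorfer's conflict graph. We say that $e$ and $f$ *conflict* if $e\to f$ and $f\to e$. The next lemma is a variant of [Pou14, Theorem 4].

**Lemma 7.** *If marked edges $e,f$ are both direct and $e\to f$, then $e$ is flipped before $f$. In particular, two conflicting marked edges are never both direct.*

*Proof.* The two flips are distinct, because their quadrilaterals differ. If $f$ were flipped first, two crossing edges would be present together. ∎

**Blow-ups.** Let $\omega$ assign positive integer weights to $L$. The *blow-up* $\omega T,\omega T'$ subdivides each $e\in L$ by $\omega(e)$ new vertices. It joins them to the $T$-apex of $e$ in $\omega T$ and to the $T'$-apex of $e$ in $\omega T'$.

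For $D\subseteq L$, let $\operatorname{cost}(D)\le\infty$ be the minimum length of a flip sequence from $T$ to $T'$ in which all edges of $D$ are direct. The following identity takes the place of Dorfer's two estimates.

**Proposition 8.** $\displaystyle \operatorname{dist}(\omega T,\omega T')=2\omega(L)+\min_{D\subseteq L}\big(\operatorname{cost}(D)-\omega(D)\big).$

*Proof.* For the upper bound, take a sequence of length $\operatorname{cost}(D)$.

- For $e\notin D$, first flip the $\omega(e)$ fan edges so that $e$ appears as a chord. At the very end, use $\omega(e)$ flips to create the target fan.
- For $e\in D$, replace the one flip that changes its apex by $\omega(e)+1$ flips, which hand its parts from one apex to the other, one after another.

All other flips are copied. The total is $\operatorname{cost}(D)+2\omega(L)-\omega(D)$.

For the lower bound, take a shortest sequence for the blow-up. As long as some marked edge is still subdivided and has a part that is not direct, contract that part. This deletes at least two flips and lowers one weight by one.

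When the process stops, let $D$ be the set of edges that are still subdivided. All their parts are direct. Contract all but one part of each, deleting at least one flip each time. What remains is a sequence from $T$ to $T'$ in which all edges of $D$ are direct. At least $2\omega(L)-\omega(D)$ flips were deleted. ∎

## 4 Outline of the Proof

In Section 5 we build a skeleton from $G$. Its polygon consists of $O(N)$ *rows* of length $O(N)$ and one further path. Each row is joined to one neighboring row by edges of $T$, and to the other by edges of $T'$. Marked edges on the further path, the *guards*, force each row to be cut off from both neighbors at some time. This lets us count the flips of each row separately.

The rows carry a set $\mathcal V$ of variable gadgets. We define an explicit function $\Psi$ on $\{0,1\}^{\mathcal V}$ and prove three statements.

**Proposition 9.** *The skeleton has $O(N^2)$ vertices, and its degrees and weights are bounded by absolute constants. Moreover, $\min_y\Psi(y)=C'-\alpha(G)$ for an integer $C'$ computable in polynomial time.*

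**Proposition 10.** *For every $y$ there is a set $D\subseteq L$ with $\operatorname{cost}(D)-\omega(D)\le\Psi(y)$.*

**Proposition 11.** *For every $D\subseteq L$ there is a $y$ with $\operatorname{cost}(D)-\omega(D)\ge\Psi(y)$.*

*Proof of Theorems 1 and 2.* By Proposition 9, the blow-up has $O(N^2)$ vertices and bounded degree. By Propositions 8–11, its flip distance is $2\omega(L)+C'-\alpha(G)$. This proves Theorem 2. Together with Lemma 4 it gives NP-hardness. Membership in NP holds because shortest flip sequences have linear length. ∎

## 5 Encoding Independent Sets in a Skeleton

We may assume $N\ge2$. A *cell* is an arc together with the diagonals of $T$ and $T'$ inside it. Its *cap* is the chord between its two end vertices. Its *$T$-pieces* are its edges in $T$ that lie under no other such edge. Its *$T'$-pieces* are defined likewise. A *spacer* is a cell consisting of one boundary edge.

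**Variable cells.** A variable cell has the vertices $a_5,\dots,a_0,d_0,\dots,d_5$ in this order. It contains the diagonals $d_0a_1,\dots,d_0a_5$ in $T$ and the diagonals $a_0d_1,\dots,a_0d_5$ in $T'$. Its marked edges form two sets,
$$D^1=\{d_jd_{j+1}:0\le j\le4\},\qquad D^0=\{a_ja_{j+1}:0\le j\le 4\}.$$
The reflection $a_j\leftrightarrow d_j$ exchanges the roles of $T$ and $T'$.

**Link cells.** A link cell has vertices $0,\dots,k$. We describe it as a polygon with one more vertex $z$, which stands for everything outside the row. There are three kinds.

| kind | $k$ | diagonals in $T$ | diagonals in $T'$ | marked edges |
|---|---|---|---|---|
| blank | 2 | $1z$ | $1z$ | none |
| copy | 3 | $13,1z$ | $02,2z$ | $01,23$ |
| clash | 9 | $15,19,24,25,59,68,69,1z$ | $03,04,08,13,47,48,57,8z$ | $01,12,34,45,56,78,89$ |

The $T$-pieces are the *$T$-port* $01$ followed by the *cover* $1k$. The $T'$-pieces are the cover $0(k-1)$ followed by the *$T'$-port* $(k-1)k$. All marked edges of link cells have weight 32. The conflicts in the clash cell are modeled on the variable and clause gadgets of [Dor26].

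For a set $D$ of marked edges of a link cell, let $\gamma(D)$ be the minimum length of a flip sequence in this small polygon in which the cap $0k$ appears and all edges of $D$ are direct. For $p,p'\in\{0,1\}$ put
$$g(p,p')=\min_D\big(\gamma(D)-\omega(D)\big),$$
where $D$ may contain the $T$-port only if $p=1$, and the $T'$-port only if $p'=1$. These values are absolute constants. For a blank cell, $g\equiv2$.

**Lemma 12.** *All values of $g$ lie in $[-128,14]$. The number $I=g(1,1)+g(0,0)-g(1,0)-g(0,1)$ is positive for a copy cell and negative for a clash cell.*

*Proof.* Consider a copy cell. The flips
$$13\mapsto2z,\quad 1z\mapsto02,\quad 2z\mapsto03,\quad 03\mapsto2z$$
show $\gamma(\{01\})\le4$. By symmetry, $\gamma(\{23\})\le4$.

The two ports cannot both be direct. When the cap is present, $01$ has already been flipped and $23$ has not, which contradicts $23\to01$. Hence $g(1,1)\ge-32$, $0\le g(0,0)\le4$, and $g(1,0),g(0,1)\le-28$. So $I\ge24$.

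Now consider a clash cell. Its marked edges have the following apexes.

| edge | 01 | 34 | 12 | 45 | 78 | 56 | 89 |
|---|---|---|---|---|---|---|---|
| apex in $T$ | $z$ | 2 | 5 | 2 | 6 | 9 | 6 |
| apex in $T'$ | 3 | 0 | 3 | 7 | 4 | 7 | $z$ |

Edges in neighboring columns conflict, as the crossings $1z\times03$, $24\times13$, $25\times03$, $25\times47$, $68\times57$, $69\times47$ and $69\times8z$ show. So at most four marked edges are direct, and four only if they are $01,12,78,89$. Thus $g(1,1)\ge-128$ and $g(1,0),g(0,1)\ge-96$.

The following 17 flips create the cap and make $01,12,78,89$ direct:
$$\begin{gathered}24\mapsto35,\ 25\mapsto13,\ 15\mapsto39,\ 19\mapsto3z,\ 1z\mapsto03,\ 3z\mapsto09,\ 09\mapsto3z,\ 39\mapsto5z,\ 59\mapsto6z,\\ 69\mapsto8z,\ 35\mapsto4z,\ 5z\mapsto46,\ 6z\mapsto48,\ 68\mapsto47,\ 46\mapsto57,\ 3z\mapsto04,\ 4z\mapsto08.\end{gathered}$$
The following 14 flips create the cap and make $34,45,56$ direct:
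$$\begin{gathered}1z\mapsto09,\ 68\mapsto79,\ 69\mapsto57,\ 59\mapsto17,\ 15\mapsto27,\ 25\mapsto47,\ 19\mapsto07,\\ 17\mapsto02,\ 27\mapsto04,\ 24\mapsto03,\ 02\mapsto13,\ 79\mapsto08,\ 07\mapsto48,\ 09\mapsto8z.\end{gathered}$$
Hence $g(1,1)\le-111$ and $g(0,0)\le-82$, so $I\le-1$. The range of $g$ follows because $g$ is non-increasing in both arguments. ∎

**Rows.** Let $K=4N-1$. In clockwise order, the polygon consists of disjoint arcs $R_0,\dots,R_{K+1}$, the *rows*, followed by a path $X$. Even rows are *variable rows* and are read clockwise. Odd rows are *link rows* and are read counterclockwise.

For $1\le r\le K$, the row $R_r$ reads
$$w_N,\dots,w_1,\ \underbrace{w_0,\ \dots,\ u_0}_{\text{core}},\ u_1,\dots,u_N .$$
The core is a concatenation of cells, in which consecutive cells share an end vertex.

- In a variable row, the core is a spacer followed by variable cells $V_1,\dots,V_N$.
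- In a link row, it is $S_1,W_1,\dots,S_{2N+1},W_{2N+1}$, with spacers $S_i$ and link cells $W_i$.

The edges $w_jw_{j+1}$ and $u_ju_{j+1}$ are *tail edges*, and they also count as pieces. The *$T$-part* of the row runs from $w_N$ to $u_0$. The *$T'$-part* runs from $w_0$ to $u_N$. A *junction* of a part is a vertex that is neither one of its two ends nor interior to a cell.

**Bands.** For $0\le r\le K$, *band $r$* triangulates the region between $R_r$ and $R_{r+1}$. For odd $r$ it belongs to $T$ and joins their $T$-parts. For even $r$ it belongs to $T'$ and joins their $T'$-parts. The region is bounded by the pieces of the two parts, by the boundary edge between the two rows (the *tip*), and by the chord between the two other ends of the parts (the *mouth*).

To specify a band, we *attach* each piece of the link row to a vertex of the variable row, which becomes the apex of that piece. For $1\le r\le K-1$ we do this as follows.

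- In $T$, the five pieces of $W_{2t-1},S_{2t},W_{2t}$ are attached, in order, to $d_0,\dots,d_4$ of $V_t$.
- In $T'$, the five pieces of $W_{2t},S_{2t+1},W_{2t+1}$ are attached, in order, to $a_4,\dots,a_0$ of $V_t$.
- Every other piece of the core is attached to the first vertex of the next variable cell that receives pieces, or to $u_0$ if there is none.
- The tail edge $w_jw_{j+1}$ is attached to $w_j$, and $u_ju_{j+1}$ is attached to $u_j$.

The *outer rows* $R_0$ and $R_{K+1}$ have no cells and consist of a single part. Each has two end vertices, and one inner vertex for every cell and every tail edge of the part that it faces. The pieces of that cell, or that tail edge, are attached to this vertex.

In the triangulation that does not contain its band, an outer row is closed off by the chord between its ends and filled with a zigzag. For $R_{K+1}$ we take a zigzag that contains the chord from the second vertex to the last.

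An inner vertex of a part of a variable row is *occupied* if a piece is attached to it in the band of that part.

**Guards.** The path $X$ passes through vertices $x_K,\dots,x_0$ in clockwise order. In the triangulation that contains band $r$, the vertex $x_r$ forms a triangle with the mouth. In the other triangulation it forms a triangle with the tip. In addition, $x_0$ in $T$ and $x_K$ in $T'$ form triangles with the chords that close off the outer rows.

For $1\le r\le K$, the path between $x_{r-1}$ and $x_r$ has $2N+1$ edges, the *guards* of $R_r$. Write this path as $p_0,\dots,p_{2N+1}$, starting at the end with odd index. Guard $i$ is the edge $p_ip_{i+1}$. Its apex is $u_{h_i}$ in $T$ and $w_{k_i}$ in $T'$, where
$$h_i=\lceil i/2\rceil,\qquad k_i=N-\lfloor i/2\rfloor .$$
This determines the remaining triangles of $T$ and $T'$.

All guards are marked. They have weight $\Omega$, a constant that we fix in Section 7. Guard $i$ can be direct only if the chord $e_i=u_{h_i}w_{k_i}$ appears, and this chord covers the whole core. Letting the two apexes advance alternately is what keeps the degrees bounded.

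The quadrilateral of a marked edge has no other marked side, so we have a skeleton.

**Lemma 13.** *A marked $T$-port attached to $d_j$ conflicts with $d_jd_{j+1}$. A marked $T'$-port attached to $a_j$ conflicts with $a_ja_{j+1}$.*

*Proof.* The $T$-apex of $d_jd_{j+1}$ is vertex $1$ of the link cell. The edge from $d_j$ to $1$ crosses the side of the port's $T'$-triangle that covers $1$. The edge from $d_j$ to $0$ crosses $a_0d_{j+1}$. The second statement is symmetric. ∎

**The reduction.** For a row $R$, let $c(R)$ be the sum of the following four numbers:

- the number of junctions of its parts;
- if $R$ is a variable row, the number of occupied vertices of its parts;
- the number of its bands;
- $4N-1$ if $R$ has guards, and $0$ otherwise.

The first two are counted separately for each part and then added. Let $\mathcal V$ be the set of variable cells, and put
$$C_0=K(2N+1)+\sum_R c(R)+17|\mathcal V| .$$

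Suppose that a link cell $W$ is attached to the interior of $V'$ in $T$ and to the interior of $V$ in $T'$. For $y\in\{0,1\}^{\mathcal V}$ put $g_W(y)=g(1-y_{V'},y_V)$. All other link cells will be blank, and for them $g_W=2$. Define
$$\Psi(y)=C_0-K(2N+1)\Omega-\sum_{V\in\mathcal V}\omega\big(D_V^{y_V}\big)+\sum_W g_W(y).$$

*Proof of Proposition 9.* Identify the grid vertex $(p,q)$ with the cell $V_q$ of $R_{2(p+q-1)}$. In the next link row, $W_{2q}$ joins it to $(p+1,q)$, and $W_{2q+1}$ joins it to $(p,q+1)$. Thus every grid edge has its own link cell.

Choose a rooted spanning tree of each branch set of the model of $G$. Put a copy cell on every tree edge and a clash cell on every grid edge that represents an edge of $G$. All other link cells are blank.

The coefficient of $y_Vy_{V'}$ in $g_W$ is $-I$. By Lemma 12 it equals $-J_1$ for a copy cell and $J_2$ for a clash cell, with integers $J_1,J_2\ge1$.

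Give all marked edges of variable cells weight 600. Raising the weight of one edge in $D^0$ or $D^1$ changes the coefficient of $y_V$ by any integer we like. With bounded increases we can therefore arrange that
$$\Psi(y)=C'-\sum_{\text{roots }V}y_V+J_1\sum_{V\text{ parent of }V'}y_V(1-y_{V'})+J_2\sum_{\text{clash edges }VV'}y_Vy_{V'} .$$

Setting $y=1$ exactly on the branch sets of a maximum independent set gives the value $C'-\alpha(G)$.

Conversely, given $y$, start with the vertices of $G$ whose roots have value 1. For every nonzero term of the second sum, delete the vertex whose branch set contains it. For every nonzero term of the third sum, delete one end of the corresponding edge of $G$. The branch sets of the remaining vertices have value 1 throughout, so these vertices are independent. Hence $\Psi(y)\ge C'-\alpha(G)$.

There are $O(N)$ rows, each with $O(N)$ vertices and guards. Every vertex receives a bounded number of pieces and guards, and consecutive pieces are attached at bounded distance. Hence all degrees are bounded. ∎

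## 6 Upper Bounds on the Flip Distance

We prove Proposition 10. Fix $y$. For each link cell $W$, choose a set $D_W$ that attains $g_W(y)$, and a flip sequence that attains $\gamma(D_W)$. Cut this sequence at a moment when the cap is present.

In $T$, *closing* $W$ means running the first half of the sequence. In $T'$ it means running the second half backwards. This is possible whenever both pieces of $W$ have the same apex, which then plays the role of $z$.

Let $D$ consist of all guards, all sets $D_V^{y_V}$, and all sets $D_W$. We first dismantle the bands of $T$. Working backwards from $T'$, we dismantle the bands of $T'$ in the same way. Finally we connect the two results.

While dismantling, *pieces* are the current uncovered edges of a part. We use two kinds of flips.

- A *merge* joins two consecutive pieces with a common apex into one piece.
- A *move* passes a piece of the link row across an adjacent piece $vv'$ of the variable row, changing its apex from $v$ to $v'$.

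**Gathering.** Consider a variable cell $V$ in a band of $T$. The port and the cover of a link cell $W$, a spacer, and the port and the cover of a link cell $\widetilde W$ are attached to $d_0,\dots,d_4$.

If $y_V=1$, we gather *actively* at the *hub* $a_0$.

1. Flip $d_0a_1,\dots,d_0a_5$ in this order. Each new edge ends in $a_0$.
2. For $j=0,\dots,4$, move the piece at $d_j$ to $a_0$, and then merge $a_0d_j$ with $d_jd_{j+1}$.
3. Close $W$ and $\widetilde W$.

Besides the closings, this takes five moves and ten other flips. It changes the apex of each edge of $D^1$ exactly once. The two $T$-ports are moved, which is harmless, since they do not belong to $D$ when $y_V=1$.

If $y_V=0$, we gather *passively* at the hub $d_0$.

1. Move the cover of $W$ from $d_1$ to $d_0$, close $W$, and merge at $d_1$.
2. Move the spacer from $d_2$ to $d_0$ and merge at $d_2$.
3. Move the cover of $\widetilde W$ from $d_4$ to $d_3$ and close $\widetilde W$.
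4. Move the cap of $\widetilde W$ from $d_3$ to $d_0$, and merge at $d_3$ and at $d_4$.

Besides the closings, this takes four moves and four other flips. Both link cells are closed while their ports still have their original apexes. The edges of $D^0$ are not touched.

In a band of $T'$ we use the mirror images of these procedures. We gather actively at $d_0$ if $y_V=0$, and passively at $a_0$ if $y_V=1$. So both sides use the same hub. On both sides $V$ ends up with two pieces that meet at the hub, with a fan from the hub below them.

We also close all remaining link cells. Each of them is attached to a single vertex.

**Sweeping.** Now every cell of the link row is a single piece, and every inner vertex on the path of pieces of the variable row has something attached. A *sweep* along this path merges the link pieces at the current vertex one after another, moves the result to the next vertex, and continues there.

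In a band of $T'$, we sweep from the first inner vertex to the last vertex. We then merge the pieces of the variable row into one.

In a band of $T$ we proceed in four steps.

1. Sweep from the vertex that holds $S_1$ to the last vertex.
2. Sweep in the opposite direction, from the vertex that holds $w_0w_1$ to the second vertex.
3. Merge the pieces of the variable row between the second and the last vertex into one, and move the merged tail across it.
4. Merge the two remaining pieces in each of the two rows.

Pieces with a common apex can be merged in any order, and we choose the order as follows. In an outer row we create its prescribed zigzag. In any other variable row we first create the caps of the variable cells. We then merge the cells from first to last, and join the tail by chords that end in $u_0$.

The band is now a quadrilateral. Two more flips, first of the mouth and then of the diagonal, join $x_r$ to its four corners.

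**Counting.** Each junction has received exactly one merge. Each move has taken the last attached piece away from an inner vertex. Each occupied vertex has been emptied exactly once. The only other vertices emptied are the hubs of active gatherings, one for each variable cell.

Inside a variable cell there were $10+4$ flips during gathering and two merges that create its cap. With the additional move, this gives 17 flips for each variable cell. Each link cell took $\gamma(D_W)$ flips. The two final flips of a band contribute one flip for each of its two rows.

**Passing the guards.** For $1\le r\le K$, both dismantlings leave the core of $R_r$ with the same triangulation under the chord $w_0u_0$. Put $o=u_0$ in a variable row and $o=w_0$ in a link row.

- On the side of $T$, the polygon $w_N,\dots,w_0,u_0$ is a fan at $o$, and the triangle $p_0u_0w_N$ is present.
- On the side of $T'$, the polygon $w_0,u_0,\dots,u_N$ is a fan at $o$, and the triangle $p_{2N+1}u_Nw_0$ is present.

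Suppose $o=u_0$. For $i=0,\dots,2N$, write $h=h_i$ and $k=k_i$. At the start of step $i$, the triangle $p_iu_hw_k$ is present, and the region between $e_i$ and the core is a fan at $u_0$. Step $i$ consists of the following flips.

- Flip $p_iu_h\mapsto p_{i+1}w_k$. This is the only flip of guard $i$.
- If $i<2N$ is even, flip $p_{i+1}u_h\mapsto u_{h+1}w_k$. If $h\ge1$, also flip $u_hw_k\mapsto u_{h+1}u_0$.
- If $i$ is odd, flip $u_0w_k\mapsto u_hw_{k-1}$ and then $u_hw_k\mapsto p_{i+1}w_{k-1}$.

This takes $(2N+1)+(4N-1)$ flips and ends in the required triangulation. The case $o=w_0$ follows by reversing time, since $h_{2N-i}=k_i$.

Altogether we have used $C_0+\sum_W\gamma(D_W)$ flips, and all edges of $D$ are direct. Hence $\operatorname{cost}(D)-\omega(D)\le\Psi(y)$. ∎

## 7 Lower Bounds on the Flip Distance

We prove Proposition 11. Fix a flip sequence from $T$ to $T'$ in which all edges of $D$ are direct.

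First contract the guards one by one, so that $X$ becomes a single vertex $x$. This deletes at least $K(2N+1)$ flips. Then contract the variable rows one at a time, and finally the link rows. We bound the number of flips that disappear with each row. By Lemma 6, these numbers add up.

A row is *guarded* if it is an outer row or if at least one of its guards belongs to $D$. A variable cell is *full* if its row is guarded and its marked edges in $D$ are exactly $D^0$ or exactly $D^1$.

**Lemma 14.** *Let $R$ be a guarded row, and suppose that $\mu$ of its guards are not in $D$. When $R$ is contracted, at least*
$$c(R)+\sum_{W\subseteq R}\gamma(D\cap W)+17\cdot\#\{\text{full cells in }R\}-8\mu$$
*flips disappear. Moreover, no variable cell of $R$ has edges of both $D^0$ and $D^1$ in $D$.*

*Proof.* We work in the sequence as it is just before $R$ is contracted. Let $M$ be the set of indices of the guards of $R$ that lie in $D$, with minimum $i_0$ and maximum $i_1$.

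For $i\in M$, the triangle $xu_{h_i}w_{k_i}$ is present at some time $\tau_i$. Guard $i$ has an arc to guard $i'$ whenever $i<i'$, so by Lemma 7 we may take these times in the order of the indices. Put $\sigma=\tau_{i_0}$ and $\tau=\tau_{i_1}$.

In an outer row, the triangle on $x$ and the two ends of the row is present in $T$ or in $T'$. There we let $\sigma=\tau$ be that moment.

At the times $\sigma$ and $\tau$ the core is covered by a chord. So direct edges of $D^1$ are flipped before $\sigma$, and direct edges of $D^0$ are flipped after $\tau$. Since $e\to f$ for all $e\in D^0$ and $f\in D^1$, Lemma 7 gives the last claim.

We now exhibit disjoint families of flips, each flip having at least two vertices in $R$. An *outer edge* joins a vertex of $R$ to a vertex outside $R$. At an inner vertex of $R$, the outer edges are consecutive in the rotation and are flanked by edges within $R$.

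*(a) Junctions and occupied vertices.* Let $v$ be an inner vertex of the $T$-part that lies strictly under the chord present at time $\sigma$. At that time $v$ has no outer edge.

- If $v$ is a junction, some earlier flip takes its number of outer edges from one to zero. This flip has three vertices in $R$, with $v$ in the middle.
- If $v$ has two outer edges at any time before $\sigma$, some flip before $\sigma$ takes their number from two to one. This flip has exactly two vertices in $R$.

The second case applies to every occupied vertex of a variable row, because the link rows have not yet been contracted. Symmetrically, we obtain flips after $\tau$ for the $T'$-part.

If $\mu=0$, this covers all junctions and occupied vertices. In general we miss at most two flips for each of at most $i_0/2+(2N-i_1)/2\le\mu/2$ tail vertices.

*(b) Bands.* Suppose $\mu=0$ and that $R$ has a band in $T$. Let $v$ be the end of the $T$-part on the mouth. In $T$, it has a neighbor strictly between the tip end of $R$ and $x$. At time $\sigma$ it has no such neighbor, since $x$ is joined to the tip end.

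Consider a flip that removes the last such edge at $v$. Next to that edge in the rotation at $v$ there is an edge within $R$, so the flip has a second vertex in $R$. It is not counted in (a), because $v$ is not an inner vertex of the $T$-part. Symmetrically, a band in $T'$ gives one flip after $\tau$. If $\mu\ge1$, we give up these two flips.

*(c) Cells.* Given a cell, contract the portions of $R$ before and after it into its two end vertices, and contract everything outside $R$ into one vertex $z$. Call the result the *projection* to the cell. It contains the cap at the times $\sigma$ and $\tau$, and the edges of $D$ in the cell are direct in it.

A surviving flip has at least three vertices in $R$, and all of these except the first and the last are interior to the cell. Different cells therefore give different flips. If a surviving flip removes or creates an outer edge, that edge is the only outer edge at an interior vertex of the cell. So no surviving flip is counted in (a) or (b).

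For a link cell $W$, we modify the projection between $\sigma$ and $\tau$. We contract $z$ into an end of the cell and keep the cap in place. A direct edge never has apex $z$ during this period, so it stays direct. The modified sequence has at least $\gamma(D\cap W)$ flips. Those between $\sigma$ and $\tau$ have two vertices interior to $W$.

Now let $V$ be a full variable cell. By symmetry, assume that $D^1\subseteq D$. When an edge of $D^1$ is flipped, $a_0$ is adjacent to its $T$-apex. So the projection contains $za_0$ at some time before $\sigma$.

The edge $za_0$ crosses every $d_0a_j$ with $j\ge1$, and the cap crosses all other diagonals of $T$ in the projection. Hence all ten diagonals present at time $\sigma$ were created before $\sigma$, and so was $za_0$. The five edges $za_0,\dots,za_4$ are created after $\tau$. This gives 16 flips.

For a seventeenth flip, note that $d_0d_1$ and $d_1d_2$ have different $T$-apexes, and that $a_0$ is adjacent to each of them at some time before $\sigma$. No flip both removes and creates an edge at $a_0$. So one of two things happens before $\sigma$.

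- The vertex $a_0$ has two outer edges at some time. Then (a) gives a further flip, since $a_0$ is not occupied in $T$.
- The vertex $a_0$ loses its outer edge and later gains another. Then $za_0$ is created twice.

*(d) Tails.* Suppose that $R$ has guards. Contract the core, except for $w_0$, into $u_0$, and contract everything outside $R$ into $z$. Consider the flips between $\sigma$ and $\tau$ that survive. They have at least three vertices in $R$ and at most one vertex interior to a cell, so none of them has been counted. They must create the following edges.

1. Each $e_i$ with $i\in M$ and $h_i>h_{i_0}$. At time $\sigma$ it is absent, because it crosses $zu_{h_{i_0}}$.
2. Each $zw_k$ with $k=k_i<k_{i_0}$ for some $i\in M$. At time $\sigma$ it is absent, because it crosses $e_{i_0}$.
3. One chord for each $j$ with $j=h_i<h_{i_1}$ for some $i\in M$. At time $\tau$, exactly one triangle under $e_{i_1}$ has $u_j$ as its middle vertex. Take the side of this triangle opposite to $u_j$. At time $\tau_i$ it is absent, because it crosses $zu_j$. Different $j$ give different chords.

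An edge $e_i$ can occur in the third list only if $k_i=k_{i_1}$.

If $\mu=0$, the lists have $2N$, $N$ and $N$ members and share at most $e_{2N}$. This gives $4N-1$ flips. If $\mu\ge1$, they have at least $2N-1-\mu$, $N-\mu$ and $N-\mu$ members and share at most two. This gives at least $(4N-1)-(3\mu+2)$ flips.

Adding (a)–(d) proves the bound for $\mu=0$. For $\mu\ge1$, the total loss is at most $\mu+2+(3\mu+2)\le8\mu$. ∎

*Proof of Proposition 11.* For a variable cell $V$ in a guarded row, choose $y_V$ such that $D\cap V\subseteq D_V^{y_V}$. Choose the other values arbitrarily. We compare $\operatorname{cost}(D)-\omega(D)$ with $\Psi(y)$ term by term, using Lemma 14 for guarded rows and the bound zero for all other rows.

Let $W$ be a link cell in a guarded row. If $W$ is blank, or if both its variable cells are full, then Lemma 13 gives
$$\gamma(D\cap W)-\omega(D\cap W)\ge g_W(y).$$
Otherwise this inequality fails by at most 142, by Lemma 12. It remains to pay for three kinds of deficit.

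- A variable cell in a guarded row that is not full loses 17 flips, and at most 142 for each of its four link cells. It also misses a marked edge of weight at least $600>17+4\cdot142$.
- A guard of a guarded row that is not in $D$ loses at most 8 flips. It has weight $\Omega$.
- An unguarded row loses $O(N)$ in total. This accounts for its own flips, the weights in its cells, and the adjacent link cells. The implied constant is absolute and does not depend on $\Omega$. The row misses $2N+1$ guards of weight $\Omega$.

For a sufficiently large absolute constant $\Omega$, every deficit is covered. Hence $\operatorname{cost}(D)-\omega(D)\ge\Psi(y)$. ∎

## 8 Approximating Acyclic Subsets of Conflict Graphs

The vertices of a conflict graph $H$ are boundary edges, and its arcs are the pairs $e\to f$ of Section 3. To prove Theorem 3 we discard a few edges so that the rest has a separator of small description. This strategy follows Adamaszek and Wiese [AW13].

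*Proof of Theorem 3.* We solve a more general problem. We are given $E\subseteq V(H)$ and an interval $J(e)\subseteq\{1,\dots,n\}$ for each $e\in E$. We seek a largest $S\subseteq E$ with times $t(e)\in J(e)$ such that $t(e)<t(f)$ for every arc $e\to f$ in $S$.

Let $s=|E|$ and $q=\lceil(c\log n/\varepsilon)^2\rceil$, where $c$ is a large constant. If $s\le q$, use exhaustive search.

Otherwise, give each $e\in E$ four *corners*: its two ends and its two apexes. Partition the polygon into $O(q)$ arcs, each of which is a single vertex or contains at most $s/q$ corners, counted with multiplicity. Draw $T$ inside and $T'$ outside a circle, and contract these arcs. The result is a planar graph with $O(q)$ vertices.

Weight each arc by the number of edges of $E$ that start in it. By the planar separator theorem [LT79], there is a set $Z$ of $O(\sqrt q)$ arcs whose removal leaves two non-adjacent sides, each of weight at most $2s/3$.

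Discard every edge of $E$ that has an end in $Z$, or an apex in an arc of $Z$ with more than one vertex. This discards $O(s/\sqrt q)$ edges. The rest splits into $E_1$ and $E_2$, according to the two sides.

A triangle of an edge in $E_1$ and a triangle of an edge in $E_2$ use different arcs, except possibly for arcs that are single vertices. Whether their sides cross therefore depends only on their *types*, that is, on the arcs that contain their vertices. There are $O(q^3)$ types.

For each side and each type of $T$-triangle, guess the latest time $\theta$ of a selected edge of that type, with $\theta=0$ if there is none. Restrict the edges of that type to times at most $\theta$. Restrict the edges on the other side to which they have arcs to times greater than $\theta$. Then solve $E_1$ and $E_2$ recursively, and return the best union over all guesses.

Every such union is feasible. For the right guess, the undiscarded part of an optimal solution is feasible in both subproblems.

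Each call makes $n^{O(q^3)}$ guesses, and the recursion has depth $O(\log n)$. This gives the stated running time. The total loss is $O(|V(H)|\log n/\sqrt q)\le\varepsilon|V(H)|$. ∎

Since $2|V(H)|-ac(H)\ge|V(H)|$, the leading term in Dorfer's estimate can be approximated within a factor $1+\varepsilon$ in quasi-polynomial time. Unless NP has quasi-polynomial algorithms, a proof of APX-hardness must therefore use flips that this term does not see.

## References

- [AMP15] O. Aichholzer, W. Mulzer, A. Pilz. Flip distance between triangulations of a simple polygon is NP-complete. *Discrete Comput. Geom.*, 2015.
- [AW13] A. Adamaszek, A. Wiese. Approximation schemes for maximum weight independent set of rectangles. FOCS 2013.
- [B+26] MIT Hardness Group, J. Brunner, E. D. Demaine, et al. ETH is dead, long live SH. arXiv:2611.02650.
- [BDKUV26] H. B. Bjerkevik, J. Dorfer, L. Kleist, T. Ueckerdt, B. Vogtenhuber. Flip distance of non-crossing spanning trees: NP-hardness and improved bounds. SoCG 2026.
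- [BKUV25] H. B. Bjerkevik, L. Kleist, T. Ueckerdt, B. Vogtenhuber. Flipping non-crossing spanning trees. SODA 2025.
- [CS10] S. Cleary, K. St. John. A linear-time approximation algorithm for rotation distance. *J. Graph Algorithms Appl.*, 2010.
- [CW82] K. Culik, D. Wood. A note on some tree similarity measures. *Inform. Process. Lett.*, 1982.
- [Dor26] J. Dorfer. Flip distance between triangulations of convex polygons is NP-complete. FOCS 2026; arXiv:2602.22874.
- [ETH26] The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
- [GJS76] M. R. Garey, D. S. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.*, 1976.
- [LP15] A. Lubiw, V. Pathak. Flip distance between two triangulations of a point set is NP-complete. *Comput. Geom.*, 2015.
- [LT79] R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.*, 1979.
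- [LX25] H. Li, G. Xia. An $O(3.82^k)$ time FPT algorithm for convex flip distance. *Discrete Comput. Geom.*, 2025.
- [LZ98] M. Li, L. Zhang. Better approximation of diagonal-flip transformation and rotation transformation. COCOON 1998.
- [Pil14] A. Pilz. Flip distance between triangulations of a planar point set is APX-hard. *Comput. Geom.*, 2014.
- [Pou14] L. Pournin. The diameter of associahedra. *Adv. Math.*, 2014; arXiv:1207.6296.
- [PY84] C. H. Papadimitriou, M. Yannakakis. The complexity of facets (and some facets of complexity). *J. Comput. Syst. Sci.*, 1984.
- [STT88] D. D. Sleator, R. E. Tarjan, W. P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. *J. Amer. Math. Soc.*, 1988.
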